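\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.82in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}

\title{Optimal inapproximability in clique-free graphs\\ from ordered incidence lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix $r\ge3$. The Erd\H{o}s--Szekeres argument approximates the
independence number and the chromatic number of an $n$-vertex $K_r$-free
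graph within $O(n^{1-1/(r-1)})$. We prove that this exponent is optimal
for every $r$. Unless $\NP=\ZPP$, no polynomial-time algorithm
distinguishes between $K_r$-free graphs with
\[
 \chi\le n^{\varepsilon}
 \qquad\text{and those with}\qquad
 \alpha\le n^{1/(r-1)+\varepsilon},
\]
for any fixed $\varepsilon>0$. For triangle-free graphs we give a
deterministic reduction, so the threshold $n^{1/2}$ holds under
$\PP\ne\NP$. For every class closed under taking subgraphs and adding
isolated vertices, we show that the Ramsey bound of the class is its
approximation threshold up to a factor $n^{\varepsilon}$, unless
$\NP\subseteq\Ppoly$. The method starts from the ordered incidence lifts
of Lu, Wu and Zhou and lets a hard instance decide which pairs of layers
are joined. We also obtain polynomial inapproximability for cliques in
string graphs.
\end{abstract}

\section{Introduction and main results}

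We ask how much easier it becomes to approximate the independence number
when a fixed clique is forbidden. All graphs are finite and simple. We
write $\alpha(G)$ for the independence number of $G$, $\chi(G)$ for its
chromatic number, and $G[I]$ for the subgraph induced by $I$. Put
$[n]=\{1,\ldots,n\}$. Logarithms without a base are natural. An algorithm
\emph{approximates $\alpha$ within $\rho$} if it outputs a number in
$[\alpha(G)/\rho,\alpha(G)]$. It \emph{approximates $\chi$ within $\rho$}
if it outputs a number in $[\chi(G),\rho\chi(G)]$. A lower bound for
these tasks applies also to algorithms that produce an independent set or
a coloring. The ratio $\rho$ is measured in terms of the order $n$.

In general graphs, neither parameter can be approximated within
$n^{1-\varepsilon}$. This was proved under $\NP\ne\ZPP$ by
H{\aa}stad~\cite{Hastad} and by Feige and Kilian~\cite{FK}, and under
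$\PP\ne\NP$ by Zuckerman~\cite{Zuckerman}. In a $K_r$-free graph, the
argument of Erd\H{o}s and Szekeres~\cite{ES} finds an independent set of
size $\lfloor n^{1/(r-1)}\rfloor$. This gives the ratio
$O(n^{1-1/(r-1)})$ for both parameters; see
Proposition~\ref{prop:algorithm}. That algorithm makes no use of a large
independent set when one exists. The problem is whether some other
algorithm achieves a smaller exponent.

Bonnet et al.~\cite{BTTW} studied this problem in connection with the
Erd\H{o}s--Hajnal conjecture. They excluded the ratio
$n^{1/4-\varepsilon}$ for $\alpha$ in triangle-free graphs, unless
$\NP\subseteq\BPP$. A recent note of Bonnet~\cite{Bonnet} raises this to
$n^{1/2-\varepsilon}$ under the same assumption, by Moser--Tardos
resampling.\footnote{We quote \cite{Bonnet} from memory and only for
comparison. No proof below depends on it.} For $K_r$-free graphs,
resampling gives the exponent $1-2/(r+1)$, which corresponds to Spencer's
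local-lemma bound on Ramsey numbers~\cite{Spencer}. This leaves a gap for
every $r\ge4$; for $r=4$ the two exponents are $3/5$ and $2/3$.

The corresponding extremal gap has been closed. Mattheus and
Verstraete~\cite{MV} for $r=4$, and Brada\v{c}~\cite{Bradac} for all $r$,
found $K_r$-free graphs with independence number $n^{1/(r-1)+o(1)}$. A
reduction needs more. It must create an independent set of size
$n^{1-\varepsilon}$ on yes-instances, and keep the nearly extremal
independence number on no-instances.

Our starting point is the ordered lift of Lu et al.~\cite{LWZ}, which
builds on the directed flag graphs of Codenotti et al.~\cite{CPR}. The
lift consists of ordered, independent copies of the vertex set of a
digraph. Between any two copies, the edges follow the arcs from the
earlier copy to the later one. Cliques in the lift then project to
transitive tournaments. Moreover, each additional layer is charged only to
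a small set of endpoints common to all layers, and not to its own
vertices. Lu et al.\ used these two facts to bound the rank of $A_G+I$
for triangle-free graphs. We join only those pairs of layers that a hard
instance prescribes. Colorings of the instance then color the lift, and
the work lies in bounding independent sets.

An \emph{ordered graph} has a linearly ordered vertex set. For an ordered
graph $F$ and a loopless digraph $D$, the \emph{ordered lift} $H_F(D)$ has
vertex set $V(D)\times V(F)$. For $u<v$, the vertices $(f,u)$ and $(g,v)$
are adjacent if $uv\in E(F)$ and $f\to g$ in $D$. We call
$V(D)\times\{u\}$ a \emph{layer} and $F$ the \emph{pattern}. The lifts
of~\cite{LWZ} have complete patterns. A \emph{transversal} is a subgraph
induced by one vertex from each layer.

A randomized polynomial-time reduction from SAT is \emph{one-sided} if it
always maps a satisfiable formula to a yes-instance, and maps an
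unsatisfiable formula to a no-instance with probability at least $2/3$.
Random transversals give our first result.

\begin{theorem}[Clique-free graphs]\label{thm:main}
Fix $r\ge3$ and $\varepsilon>0$. There is a one-sided reduction from SAT
that always outputs a $K_r$-free graph $\Gamma$, and whose yes-instances
and no-instances of order $n$ satisfy, respectively,
\begin{equation}\label{eq:gap}
 \chi(\Gamma)\le n^{\varepsilon},
 \qquad
 \alpha(\Gamma)\le n^{1/(r-1)+\varepsilon}.
\end{equation}
Unless $\NP=\ZPP$, no polynomial-time algorithm approximates $\alpha$ or
$\chi$ within $n^{1-1/(r-1)-\varepsilon}$ on $K_r$-free graphs.
\end{theorem}

For triangles we remove the randomness. A single lift of a point--line
incidence graph is too wasteful for this. We iterate the lift a constant
number of times and use one endpoint set at all levels.

\begin{theorem}[Triangle-free graphs without randomness]\label{thm:triangle}
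For $r=3$ and every fixed $\varepsilon>0$, the gap \eqref{eq:gap} is
produced by a deterministic polynomial-time reduction. Hence it is
$\NP$-hard to approximate $\alpha$ or $\chi$ within $n^{1/2-\varepsilon}$
on triangle-free graphs.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses only the independence number of
the underlying Ramsey graph, so it extends to other classes. Call a
nonempty graph class $\cC$ \emph{monotone} if it is closed under taking
subgraphs and adding isolated vertices. Among its members of order $n$,
let $\alpha_\cC(n)$ be the least independence number and $\chi_\cC(n)$
the greatest chromatic number. Outputting these two numbers without
reading the graph gives the ratios $n/\alpha_\cC(n)$ and $\chi_\cC(n)$.

\begin{theorem}[Every monotone class]\label{thm:monotone}
Let $\cC$ be monotone and fix $\varepsilon>0$. Unless
$\NP\subseteq\Ppoly$, no family of polynomial-size circuits approximates
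$\alpha$ within $n^{1-\varepsilon}/\alpha_\cC(n)$, or $\chi$ within
$n^{-\varepsilon}\chi_\cC(n)$, on all sufficiently large members of $\cC$.
\end{theorem}

Thus the approximation threshold is a Ramsey function even for classes
whose Ramsey function is unknown. We do not know whether
Theorem~\ref{thm:main} holds under $\PP\ne\NP$ when $r\ge4$.

Section~2 develops the independence bounds for lifts with a prescribed
pattern. Section~3 treats point--hyperplane flags and proves
Theorem~\ref{thm:main}. Section~4 constructs the iterated lifts and proves
Theorem~\ref{thm:triangle}. Section~5 contains the matching algorithm,
the proof of Theorem~\ref{thm:monotone}, and applications.

\section{Ordered lifts with a prescribed pattern}

The three theorems rely on one external result. It is the gap of Feige
and Kilian~\cite{FK}, as derandomized by Zuckerman~\cite{Zuckerman} in
his proof of the hardness of the chromatic number.

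\begin{theorem}[Feige--Kilian, Zuckerman]\label{thm:FKZ}
For every fixed $\delta>0$, there is a deterministic polynomial-time
reduction that maps a formula to a graph $G$ of some order $Q$. If the
formula is satisfiable, then $\chi(G)\le Q^\delta$. Otherwise
$\alpha(G)\le Q^\delta$.
\end{theorem}

The first bound may equally be stated for the fractional chromatic
number, since the two differ by a factor at most $1+\log Q$. Instances of
bounded order can be decided directly, so we always assume that $Q$ is
large.

A \emph{transitive $r$-tournament} in a digraph is a sequence
$f_1,\ldots,f_r$ with $f_i\to f_j$ whenever $i<j$. The second assertion
below extends the triangle criterion of \cite[Lemma~2.4]{LWZ}.

\begin{lemma}[Colorings and cliques]\label{lem:lift}
We have $\chi(H_F(D))\le\chi(F)$. If $D$ has no transitive
$r$-tournament, then $H_F(D)$ is $K_r$-free.
\end{lemma}
\begin{proof}
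Give each layer the color of its vertex in $F$. For the second assertion,
the vertices of a clique lie in different layers. List them in the order
of their layers. Their first coordinates form a transitive tournament.
\end{proof}

The next lemma is our version of the endpoint bound of~\cite{LWZ}. When
$G$ is complete and all the maps agree, the counting is close to that of
Kostochka et al.~\cite{KPR}.

\begin{lemma}[A shared endpoint set]\label{lem:endpoint}
Let $G$ be an ordered graph, $X$ a finite ordered set and $Y$ a finite
set. For each $e\in E(G)$, let $\pi_e:X\to Y$ be a map. Define a graph
$\Lambda$ on $X\times V(G)$ by joining $(x,u)$ and $(x',v)$, for $u<v$,
when
\[
 uv\in E(G),\qquad x<x',\qquad \pi_{uv}(x)=\pi_{uv}(x').
\]
If $J$ is independent in $\Lambda$ and $J^*$ is its projection to $X$,
then
\[
 |J|\le\alpha(G)\,|J^*|+|E(G)|\,|Y|.
\]
\end{lemma}
\begin{proof}
For $x\in J^*$, put $J_x=\{u:(x,u)\in J\}$. Deleting one end of each edge
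of $G[J_x]$ leaves an independent set. Therefore
$|J_x|\le\alpha(G)+|E(G[J_x])|$.

Fix an edge $uv$ with $u<v$, and suppose that it lies in both $G[J_x]$
and $G[J_{x'}]$, where $x<x'$. The vertices $(x,u)$ and $(x',v)$ belong
to $J$, so $\pi_{uv}(x)\ne\pi_{uv}(x')$. Thus $uv$ lies in at most $|Y|$
of the graphs $G[J_x]$. Sum over $x\in J^*$.
\end{proof}

The graph $\Lambda$ is a union of ordered lifts, one for each distinct
map $\pi_e$. We use it in Section~4. For transversals we need a counting
analog, in which each vertex of $G$ is charged to one independent set of a
host graph $R$. The sequential exposure is in the spirit of Kleitman and
Winston~\cite{KW}. Call a map $\phi:V(R)\to V(G)$ \emph{edge-avoiding} if
$\phi(x)\phi(y)\notin E(G)$ for every $xy\in E(R)$. Equal values on
adjacent vertices are allowed.

\begin{lemma}[Edge-avoiding maps]\label{lem:count}
If $R$ has order $k$ and $G$ has order $Q$, then the number of
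edge-avoiding maps $V(R)\to V(G)$ is at most
\[
 2^k\,Q^{Q\alpha(R)}\,\alpha(G)^k.
\]
\end{lemma}
\begin{proof}
Order $V(R)$, and let $\phi$ be edge-avoiding. For $x\in V(R)$, put
\[
 C_x=\{u\in V(G): u\phi(y)\notin E(G)
       \text{ for every }y<x\text{ with }xy\in E(R)\}.
\]
This set contains $\phi(x)$ and depends only on the earlier values of
$\phi$. Call $x$ \emph{exceptional} if $\phi(x)$ has a $G$-neighbor in
$C_x$.

Suppose that $y<x$ are adjacent in $R$ and $\phi(y)=\phi(x)$. Then $C_x$
contains no neighbor of $\phi(x)$, so $x$ is not exceptional. Hence the
exceptional vertices with any one value of $\phi$ are independent in $R$.
There are at most $Q\alpha(R)$ exceptional vertices in all.

If $x$ is not exceptional, then $\phi(x)$ is an isolated vertex of
$G[C_x]$. The isolated vertices of $G[C_x]$ are independent in $G$, so
there are at most $\alpha(G)$ of them. To specify $\phi$, choose its
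exceptional set in at most $2^k$ ways and then list its values in order.
There are at most $Q$ choices at an exceptional vertex and at most
$\alpha(G)$ at any other vertex.
\end{proof}

We now choose the pattern at random. Let $V(R)=[n]$, and let
$\phi_1,\ldots,\phi_h:[n]\to V(G)$ be independent, uniformly random maps.
Define a graph $F$ on $[n]$ by
\begin{equation}\label{eq:pattern}
 ij\in E(F)\quad\Longleftrightarrow\quad
 \phi_s(i)\phi_s(j)\in E(G)\ \text{ for some }s\in[h].
\end{equation}
This is a randomized graph product in the sense of Berman and
Schnitger~\cite{BS}. Write $R\cap F$ for the spanning subgraph of $R$
with edge set $E(R)\cap E(F)$.

\begin{theorem}[Transfer to an arbitrary host]\label{thm:transfer}
Let $m\ge1$ be an integer, $h=m+2$ and $Q\ge2\cdot4^h$. Let $G$ have
order $Q$, and let $R$ have order $n$ with $1\le n\le Q^m$.
\begin{enumerate}
\item If $\chi(G)\le Q^{1/h}$, then $\chi(R\cap F)\le\chi(F)\le Q$ for
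every choice of the maps.
\item If $\alpha(G)\le Q^{1/h}$, then $\alpha(R\cap F)<Q^2\alpha(R)$ with
probability at least $1-2^{-Q^2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\kappa$ properly colors $G$, then
$i\mapsto(\kappa(\phi_1(i)),\ldots,\kappa(\phi_h(i)))$ properly colors
$F$. Thus $\chi(F)\le\chi(G)^h$, which proves the first assertion.

Put $k=Q^2\alpha(R)$ and fix $I\subseteq[n]$ of size $k$. The set $I$ is
independent in $R\cap F$ exactly when every $\phi_s$ is edge-avoiding on
$R[I]$. We have $\alpha(R[I])\le\alpha(R)$ and $Q^{Q\alpha(R)}\le2^k$. By
Lemma~\ref{lem:count}, one map is edge-avoiding on $R[I]$ with
probability at most $(4\alpha(G)/Q)^k$. Since $\alpha(G)^h\le Q$, the
probability that some $k$-set is independent is at most
\[
 n^k\left(\frac{4\alpha(G)}{Q}\right)^{hk}
 \le\bigl(4^hQ^{m+1-h}\bigr)^k
 =\left(\frac{4^h}{Q}\right)^k\le2^{-Q^2}.\qedhere
\]
\end{proof}

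The losses $Q$ and $Q^2$ do not depend on $m$. For $n=Q^m$ and large $m$,
they are arbitrarily small powers of $n$.

\section{Flag transversals and clique-free graphs}

We need $K_r$-free hosts that can be sampled in polynomial time. The
digraph and the counting argument in this section are due to
Brada\v{c}~\cite{Bradac}. We include proofs in order to have the result
in the sampling form that the reduction requires.

Fix $r\ge3$ and a prime $q$. Points and hyperplanes are the subspaces of
$\F_q^r$ of dimensions $1$ and $r-1$. A \emph{flag} is a pair $(x,H)$
consisting of a point and a hyperplane with $x\subseteq H$. The digraph
$D_{r,q}$ has the flags as vertices, with
\[
 (x,H)\to(x',H')\quad\Longleftrightarrow\quad
 x\subseteq H'\ \text{ and }\ x'\not\subseteq H.
\]
For $r=3$, this is the directed flag graph of a projective plane, as
in~\cite{CPR,LWZ}. Put $v_j=(q^j-1)/(q-1)$, so that $v_j\le2q^{j-1}$.
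The number of flags is $\Phi=v_rv_{r-1}$, and
$q^{2r-3}\le\Phi\le q^{2r}$. For a set $Z$ of hyperplanes, let $d_Z(x)$
count its members that contain the point $x$.

\begin{lemma}[The flag base]\label{lem:base}
The digraph $D_{r,q}$ has no transitive $r$-tournament. With
$\theta=v_{r-1}/v_r\in[1/(2q),1/q]$, every set $Z$ of hyperplanes
satisfies
\begin{equation}\label{eq:variance}
 \sum_x\bigl(d_Z(x)-\theta|Z|\bigr)^2\le q^{r-2}|Z|.
\end{equation}
\end{lemma}
\begin{proof}
In a transitive tournament $(x_1,H_1),\ldots,(x_r,H_r)$, the hyperplane
$H_j$ contains $x_1,\ldots,x_j$ and, for $j<r$, does not contain
$x_{j+1}$. Thus $x_1,\ldots,x_r$ span $\F_q^r$, although they all lie in
$H_r$. This is impossible.

Let $N$ be the incidence matrix whose rows are points and whose columns
are hyperplanes. The matrix $N^{\mathsf T}N$ has diagonal entries
$v_{r-1}$, and all its other entries equal $v_{r-2}$. It therefore acts
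as multiplication by $q^{r-2}$ on vectors with sum zero. Apply this to
$\mathbf1_Z-(|Z|/v_r)\mathbf1$, whose squared norm is at most $|Z|$.
\end{proof}

A sequence $f_1,\ldots,f_k$ of flags, with repetitions allowed, is
\emph{forward independent} if there is no arc $f_i\to f_j$ with $i<j$.

\begin{lemma}[Brada\v{c}'s count]\label{lem:forward}
Put $u=9r^3q\log q$. There are at most $2^k\Phi^u(52rq^{r-1})^k$ forward
independent sequences of length $k$.
\end{lemma}
\begin{proof}
Consider a forward independent sequence of flags $(x_i,H_i)$. For every
hyperplane $H$, put
\[
 W(H)=\bigcap_{i:\,x_i\subseteq H}H_i,
\]
where the empty intersection is $\F_q^r$. Let $Z_c$ consist of the
hyperplanes $H$ for which $W(H)$ has codimension $c$. A flag $(x,H)$ can
be appended only if $x\subseteq W(H)$; in particular, $H\in Z_c$ for some
$c\le r-1$. Let $\ell$ be the least index in $\{0,\ldots,c\}$ that
maximizes $|Z_\ell|$, and put $Z=Z_\ell$. Then $|Z|\ge|Z_c|>0$. Call the
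extension \emph{restricted} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $d_Z(x)<|Z|/(4q)$;
\item[(ii)] $W(H')\subseteq H$ for more than $|Z|/(8q)$ hyperplanes
$H'\in Z$.
\end{enumerate}

We first count restricted extensions with a given $c$, which determines
$Z$. By \eqref{eq:variance}, the set $X$ of points satisfying (i) has
size at most $16q^r/|Z|$. By Cauchy--Schwarz and \eqref{eq:variance} for
$Z_c$, the number of flags with $x\in X$ and $H\in Z_c$ is at most
\[
 \frac{|X||Z_c|}{q}+\sqrt{q^{r-2}|X||Z_c|}\le20q^{r-1}.
\]
For $H'\in Z$, the space $W(H')$ lies in $v_\ell\le2q^{c-1}$ hyperplanes.
Hence at most $16q^c$ hyperplanes satisfy (ii). For $H\in Z_c$, the space
$W(H)$ contains at most $2q^{r-c-1}$ points. This gives at most
$32q^{r-1}$ further flags. Summing over $c$, there are at most
$52rq^{r-1}$ restricted extensions.

Next we bound the number of unrestricted steps in one sequence. Appending
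$(x,H)$ replaces $W(H')$ by $W(H')\cap H$ whenever $x\subseteq H'$.
Therefore none of the sets $U_\ell=Z_0\cup\cdots\cup Z_\ell$ ever grows.
At an unrestricted step with index $\ell$, at least $|Z|/(8q)$
hyperplanes $H'\in Z$ contain $x$ and satisfy $W(H')\not\subseteq H$. All
of them leave $U_\ell$. By the choice of $\ell$, we have
$1\le|U_\ell|\le r|Z|$ before the step. Thus the step multiplies
$|U_\ell|$ by at most $1-1/(8rq)$. Initially $|U_\ell|\le q^r$, so there
are at most $1+8r^2q\log q$ such steps for each $\ell$, and at most $u$
in all.

Finally, choose the positions of the unrestricted steps in at most $2^k$
ways. There are at most $\Phi$ choices at each of these positions and at
most $52rq^{r-1}$ at each other position.
\end{proof}

\begin{proposition}[A random transversal]\label{prop:host}
Let $n\le q^{r-1}$ and $k=\lceil200r^4q\log^2q\rceil$. Choose flags
$f_1,\ldots,f_n$ independently and uniformly, and let $R$ be the
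transversal of $H_{K_n}(D_{r,q})$ induced by the vertices $(f_i,i)$. Then
$\alpha(R)<k$ with probability at least $1-2^{-k}$.
\end{proposition}
\begin{proof}
A set of $k$ layers gives an independent set exactly when its flags, in
layer order, are forward independent. We have
$\Phi^u\le\exp(18r^4q\log^2q)\le e^k$. By Lemma~\ref{lem:forward}, the
expected number of independent $k$-sets is at most
\[
 \left(\frac{en}{k}\right)^k
 \left(\frac{104erq^{r-1}}{q^{2r-3}}\right)^k
 \le\left(\frac{104e^2rq}{k}\right)^k\le2^{-k}.
\]
The last step uses $k\ge2500rq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\beta=1/(r-1)$. Choose an integer $m>3/\varepsilon$, put $h=m+2$,
and obtain $G$ from Theorem~\ref{thm:FKZ} with $\delta=1/h$. Put $n=Q^m$,
and let $q$ be the least prime with $q^{r-1}\ge n$. By Bertrand's
postulate, $q=O(n^\beta)$. Choose flags as in
Proposition~\ref{prop:host} and, independently, a pattern $F$ as in
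\eqref{eq:pattern}. Output the transversal $\Gamma$ of $H_F(D_{r,q})$
induced by the vertices $(f_i,i)$. Identifying $(f_i,i)$ with $i$, we
have $\Gamma=R\cap F$.

The graph $\Gamma$ is always $K_r$-free by Lemma~\ref{lem:lift}. If the
formula is satisfiable, Theorem~\ref{thm:transfer} gives
$\chi(\Gamma)\le Q\le n^\varepsilon$ for every outcome. Otherwise
Theorem~\ref{thm:transfer} and Proposition~\ref{prop:host} give, with
probability $1-o(1)$,
\[
 \alpha(\Gamma)<Q^2\alpha(R)
 =O\bigl(n^{\beta+2/m}\log^2n\bigr),
\]
which is at most $n^{\beta+\varepsilon}$ for large $n$. The construction
takes polynomial time. Its uniform choices can be simulated by fair bits
with total variation error $o(1)$, and this does not affect the
assertions that hold for every outcome.

It remains to deduce the ratios. Since $\alpha\chi\ge n$, a yes-instance
has $\alpha\ge n^{1-\varepsilon}$ and a no-instance has
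$\chi\ge n^{1-\beta-\varepsilon}$. An approximation of either parameter
within $n^{1-\beta-3\varepsilon}$ therefore separates the two cases. It
would give $\NP\subseteq\mathsf{coRP}$, and hence $\NP=\ZPP$. Apply this
with $\varepsilon/3$ in place of $\varepsilon$.
\end{proof}

\section{Iterated incidence lifts}

We now make a deterministic construction for $r=3$. The vertices being
copied are lines in a grid, and the endpoints are points of that grid.
After each lift, the layer index becomes one more coordinate of the
slope. The number of lines is thus multiplied by $Q$, while the endpoint
set stays the same. The resulting level-by-level count resembles Hansel's
argument for biclique covers~\cite{Hansel} and the recursive ordered
biclique partitions of Shigeta and Amano~\cite{SA}. To exclude triangles,
we take the slopes from a Behrend set~\cite{Behrend}, as in the
construction of Ruzsa and Szemer\'edi~\cite{RS}.

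Fix an integer $h\ge2$. Let $G$ have order $Q\ge2$, and put
\[
 b=\lceil\log_2Q\rceil,\quad L=hb,\quad
 T=\bigl\lceil((h+2)Q)^{1/h}\bigr\rceil,\quad
 M=(2LT)^{h+2},\quad P=LM.
\]
As $Q\to\infty$ with $h$ fixed,
\begin{equation}\label{eq:P}
 P^h=Q^{h+2+o(1)}.
\end{equation}

\begin{lemma}[Behrend slopes]\label{lem:behrend}
In time polynomial in $Q$, one can find a set
$S\subseteq\{0,\ldots,M-1\}$ of size $Q$ with the following property. If
$x,y,z\in S$, $i,j\in[L]$ and $ix+jy=(i+j)z$, then $x=y=z$.
\end{lemma}
\begin{proof}
The squared norm takes at most $(h+2)T^2$ values on
$\{0,\ldots,T-1\}^{h+2}$. Some sphere therefore contains at least
$T^h/(h+2)\ge Q$ of these vectors, and enumeration finds it. Read $Q$
vectors on this sphere as integers in base $2LT$. Neither side of
$ix+jy=(i+j)z$ has a carry, so the same equation holds for the vectors.
Strict convexity of the Euclidean ball makes them equal.
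\end{proof}

Number the vertices of $G$ by distinct $b$-bit strings. For
$e=uv\in E(G)$, let the \emph{color} $c(e)\in[b]$ be the first position
where the strings of $u$ and $v$ differ. Three bits cannot be pairwise
different, so no triangle is monochromatic. Now identify $V(G)$ with $S$,
in its natural order.

Put
\[
 X_0=\{0,\ldots,P-1\}^h,\qquad
 X_a=X_{a-1}\times S\quad(a\in[h]),\qquad
 Y=\{0,\ldots,2P-1\}^h,
\]
and order each $X_a$ lexicographically. For a sequence $w$ with at least
$a-1$ entries in $S$, write
$w^{<a}=(w_1,\ldots,w_{a-1},0,\ldots,0)\in\Z^h$. We view
$(p,w_1,\ldots,w_{a-1})\in X_{a-1}$ as the line
$\tau\mapsto p+\tau w^{<a}$. For $e\in E(G)$, define its endpoint by
\[
 \pi_{a,e}(p,w_1,\ldots,w_{a-1})=p+\tau w^{<a},
 \qquad \tau=(a-1)b+c(e).
\]
Since $1\le\tau\le L$, this point lies in $Y$. Let $\Lambda_a$ be the
graph on $X_a$ obtained from these maps as in Lemma~\ref{lem:endpoint}.

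The \emph{iterated lift} $\Gamma_h(G)$ has vertex set $X_h$. Two vertices
are adjacent if, for some $a\in[h]$, their prefixes in $X_a$ are adjacent
in $\Lambda_a$. For each edge, fix one such $a$. Call it the \emph{level}
of the edge, and call the corresponding $\tau$ its \emph{time}. The time
determines both the level and the color, and the level is nondecreasing
in the time. An edge between $(p,w)$ and $(p',w')$ of level $a$ and time
$\tau$ satisfies
\begin{gather}
 w_aw'_a\in E(G),\qquad c(w_aw'_a)=\tau-(a-1)b,\label{eq:E1}\\
 p+\tau w^{<a}=p'+\tau (w')^{<a},\label{eq:E2}\\
 p\ne p',\qquad w^{<a}\ne (w')^{<a}.\label{eq:E3}
\end{gather}
For \eqref{eq:E3}, note that the two prefixes in $X_{a-1}$ are distinct.
By \eqref{eq:E2} and $\tau\ge1$, their intercepts agree if and only if
their slopes agree.

\begin{lemma}[Triangles in the iterated lift]\label{lem:trianglefree}
For every graph $G$, the graph $\Gamma_h(G)$ is triangle-free.
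\end{lemma}
\begin{proof}
Suppose that there is a triangle. Name its vertices $A,B,C$ so that the
edges $AB$, $BC$, $CA$ have times $\tau_1\le\tau_2\le\tau_3$. Let $a$ be
the level of $AB$; the other two levels are at least $a$. For a vertex
$V=(p_V,w_V)$, let $\bar p_V$ and $s_V$ consist of the first $a-1$
coordinates of $p_V$ and $w_V$. Equation \eqref{eq:E2} gives
\[
 \bar p_A+\tau_1s_A=\bar p_B+\tau_1s_B,\quad
 \bar p_B+\tau_2s_B=\bar p_C+\tau_2s_C,\quad
 \bar p_C+\tau_3s_C=\bar p_A+\tau_3s_A.
\]
Adding these equations, we obtain
\begin{equation}\label{eq:convex}
 (\tau_3-\tau_1)s_A=(\tau_2-\tau_1)s_B+(\tau_3-\tau_2)s_C.
\end{equation}

Suppose first that $\tau_1<\tau_2$. If $\tau_2=\tau_3$, then
\eqref{eq:convex} gives $s_A=s_B$. If $\tau_2<\tau_3$, then
Lemma~\ref{lem:behrend}, applied in each coordinate, gives the same
conclusion. This contradicts \eqref{eq:E3} for $AB$.

Suppose next that $\tau_1=\tau_2<\tau_3$. Now \eqref{eq:convex} gives
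$s_A=s_C$, and therefore $\bar p_A=\bar p_C$. Both $AB$ and $BC$ have
level $a$. By \eqref{eq:E2}, the vectors $p_A,p_B,p_C$ agree in
coordinates $a,\ldots,h$. Thus $p_A=p_C$, contrary to \eqref{eq:E3} for
$CA$.

Finally, suppose that all three times are equal. By \eqref{eq:E1}, the
$a$th entries of $w_A,w_B,w_C$ form a monochromatic triangle in $G$,
which is impossible.
\end{proof}

\begin{proposition}[Parameters of the iterated lift]\label{prop:iterated}
The graph $\Gamma=\Gamma_h(G)$ has order $(PQ)^h$ and satisfies
\[
 \chi(\Gamma)\le\chi(G)^h,\qquad
 \alpha(\Gamma)\le(h+1)\,Q^2\,(2P)^h\,\alpha(G)^h.
\]
\end{proposition}
\begin{proof}
Let $\kappa$ properly color $G$. By \eqref{eq:E1}, the map
$(p,w)\mapsto(\kappa(w_1),\ldots,\kappa(w_h))$ properly colors $\Gamma$.

Let $I$ be independent in $\Gamma$, and let $I_a\subseteq X_a$ be the set
of prefixes of its members. For $a\ge1$, the set $I_a$ is independent in
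$\Lambda_a$ and projects onto $I_{a-1}$. Lemma~\ref{lem:endpoint} gives
\[
 |I_a|\le\alpha(G)\,|I_{a-1}|+Q^2(2P)^h.
\]
Since $|I_0|\le P^h$, induction yields
$|I_a|\le(a+1)Q^2(2P)^h\alpha(G)^a$. Take $a=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Choose $h\ge2$ with $2/(h+1)<\varepsilon$, obtain $G$ from
Theorem~\ref{thm:FKZ} with $\delta=1/h$, and output $\Gamma=\Gamma_h(G)$.
By \eqref{eq:P}, its order is $n=Q^{2h+2+o(1)}$. It is computed
deterministically in polynomial time, and it is triangle-free by
Lemma~\ref{lem:trianglefree}.

If the formula is satisfiable, Proposition~\ref{prop:iterated} gives
$\chi(\Gamma)\le Q\le n^\varepsilon$. Otherwise $\alpha(G)^h\le Q$, and
for large $Q$ the same proposition gives
\[
 \alpha(\Gamma)\le Q^{h+5+o(1)}
 =n^{1/2+2/(h+1)+o(1)}\le n^{1/2+\varepsilon}.
\]
The approximation ratios follow as in the proof of
Theorem~\ref{thm:main}.
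\end{proof}

\section{Approximation thresholds and applications}

We first recall the classical algorithm that matches
Theorems~\ref{thm:main} and~\ref{thm:triangle}; see
\cite{ES,Wigderson}.

\begin{proposition}[The Ramsey algorithm]\label{prop:algorithm}
Let $r\ge3$ and $\beta=1/(r-1)$. In a $K_r$-free graph of order $n$, one
can find in polynomial time an independent set of size at least
$n^\beta/2$ and a proper coloring with at most $4n^{1-\beta}$ colors.
\end{proposition}
\begin{proof}
We show by induction on $r\ge2$ that $k^{r-1}$ vertices suffice to find
an independent $k$-set. This is clear for $r=2$. If some vertex has
degree at least $k^{r-2}$, recurse in its $K_{r-1}$-free neighborhood.
Otherwise each step of the greedy algorithm removes at most $k^{r-2}$
vertices, so it selects at least $k$. Take
$k=\lfloor n^\beta\rfloor\ge n^\beta/2$.

For the coloring, remove such sets repeatedly, and charge each vertex the
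reciprocal of the size of its color class. The $j$th vertex from the end
of the removal order is charged at most $2j^{-\beta}$. The number of
colors is therefore at most
$2n^{1-\beta}/(1-\beta)\le4n^{1-\beta}$.
\end{proof}

\subsection*{Monotone classes}

For a general class, an extremal host is supplied as advice. The failure
probability in Theorem~\ref{thm:transfer} is small enough that the random
maps can be supplied as well.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Choose an integer $m>4/\varepsilon$ and put $h=m+2$. Use
Theorem~\ref{thm:FKZ} with $\delta=1/h$, and put $n=Q^m$, so that
$n^\varepsilon>Q^4$. Fix any host $R\in\cC$ of order at most $n$. There
are fewer than $2^{Q^2}$ graphs on $[Q]$. By Theorem~\ref{thm:transfer}
and a union bound, one choice of $\phi_1,\ldots,\phi_h$ gives
$\alpha(R\cap F)<Q^2\alpha(R)$ for all no-instances $G$ on $[Q]$
simultaneously. The same choice gives $\chi(R\cap F)\le Q$ for all
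yes-instances. Also $R\cap F\in\cC$. The hosts and maps for all relevant
values of $Q$ form advice of polynomial length. It remains to choose $R$
so that the assumed circuits separate the two cases.

For $\alpha$, take $R$ of order $n$ with $\alpha(R)=\alpha_\cC(n)$. On a
yes-instance, $\alpha(R\cap F)\ge n/Q$. An approximation within
$n^{1-\varepsilon}/\alpha_\cC(n)$ then outputs at least
$n^\varepsilon\alpha(R)/Q>Q^2\alpha(R)$. On a no-instance it outputs less
than $Q^2\alpha(R)$.

For $\chi$, let $R$ maximize $\sigma=|V(R)|/\alpha(R)$ among the nonempty
members of $\cC$ of order at most $n$. Removing maximum independent sets
repeatedly and charging as above gives $\chi_\cC(n)\le\sigma(1+\log n)$.
Add isolated vertices to $R\cap F$ until it has order $n$. On a
no-instance its chromatic number exceeds $\sigma/Q^2$. On a yes-instance,
an approximation within $n^{-\varepsilon}\chi_\cC(n)$ outputs at most
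$\sigma(1+\log n)/Q^3$, which is less than $\sigma/Q^2$ for large $Q$.

In either case SAT has polynomial-size circuits.
\end{proof}

Every lower bound on a Ramsey number now gives a hardness result. For
example, Conlon et al.~\cite{CMMV} proved that
$r(C_5,K_t)\ge t^{10/7-o(1)}$ and $r(C_7,K_t)\ge t^{5/4-o(1)}$. Thus
there are graphs of every order $n$ with no $C_5$ subgraph and
independence number at most $n^{7/10+o(1)}$. For $C_7$ the exponent is
$4/5$. Theorem~\ref{thm:monotone} has the following immediate consequence.

\begin{corollary}[Forbidden odd cycles]
Fix $\varepsilon>0$. Unless $\NP\subseteq\Ppoly$, neither $\alpha$ nor
$\chi$ can be approximated in polynomial time within
$n^{3/10-\varepsilon}$ on graphs with no $C_5$ subgraph, or within
$n^{1/5-\varepsilon}$ on graphs with no $C_7$ subgraph.
\end{corollary}

\subsection*{Cover graphs and string graphs}

When the host can be constructed efficiently, no advice is needed. A
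\emph{cover graph} is the undirected Hasse diagram of a finite poset. A
\emph{string graph} is the intersection graph of a family of curves in
the plane. In the next statement the input is an abstract graph.

\begin{corollary}[Cliques in string graphs]
Fix $\varepsilon>0$. Unless $\NP=\ZPP$, no polynomial-time algorithm
approximates the independence number of cover graphs, or the clique
number of string graphs, within $n^{1/4-\varepsilon}$.
\end{corollary}
\begin{proof}
Suk and Tomon~\cite[Section~2]{ST} construct a cover graph on the
$\Theta(N^{4/3})$ incidences of an explicit integer configuration of $N$
points and $N$ lines. Its independence number is at most $2N$. A graph is
a cover graph exactly when it has a vertex ordering with no cycle
$v_1v_2\cdots v_k$ satisfying $v_1<\cdots<v_k$~\cite{ST}, so subgraphs of
cover graphs are cover graphs. Passing to an induced subgraph, we obtain
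in polynomial time, for every $n$, a cover graph $R$ of order $n$ with
$\alpha(R)=O(n^{3/4})$.

Apply Theorems~\ref{thm:FKZ} and~\ref{thm:transfer} with
$m>4/\varepsilon$ and $n=Q^m$. The cover graph $R\cap F$ always has
independence number at least $n^{1-1/m}$ on yes-instances. On
no-instances its independence number is $O(n^{3/4+2/m})$ with probability
$1-o(1)$. This proves the first assertion. By Middendorf and
Pfeiffer~\cite{MP}, the complement of every cover graph is a string
graph, which proves the second.
\end{proof}

\section*{Declaration on the use of AI}

This paper, including its proofs, was written by an AI system. It has not
been refereed.

\end{document}
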